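# An Elementary Proof of the Shang–Kramer–Chen Outer Bound and the Noisy-Interference Sum-Rate Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang, Kramer and Chen bounded the weighted sum rates of the two-user Gaussian interference channel and deduced that treating sufficiently weak interference as noise is sum-rate optimal. Their bound rests on an extremal inequality of Liu and Viswanath, and a parallel treatment uses the entropy power inequality. We prove the full bound, for all weights and all genie parameters, from the chain rule, the fact that conditioning reduces entropy, and the Gaussian maximum-entropy bound. The main step replaces one noisy observation of a codeword by finitely many exchangeable ones. No derivative is taken, and no optimization over distributions or covariance matrices is needed. Both sum-rate capacity theorems follow in a few lines.

## I. Introduction

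In the standard form of the two-user Gaussian interference channel (IC), the receivers observe

$$Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_1+X_2+Z_2 .$$

For a code of length $n$, these are vectors in $\mathbb R^n$. The inputs are independent and satisfy $\mathbb E\|X_i\|^2\le nP_i$, where $P_i>0$. Each $Z_i$ is standard Gaussian, and the noise is independent of the inputs. As in [1], the channel is called IC$(a,b,P_1,P_2)$. A rate pair is achievable if both messages can be decoded with vanishing error probability.

Under strong interference the capacity region is known [2], [3]. For weak interference, outer bounds were obtained by comparison with a degraded broadcast channel [4], [5] and by giving the receivers side information [5], [6]. Shang, Kramer and Chen [1] let the noise in the side information be correlated with the receiver noise. They obtained a family of weighted sum-rate bounds, which is their main theorem, and derived two sum-rate capacities from it. Motahari and Khandani [7] and Annapureddy and Veeravalli [8] found closely related results independently.

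The difficult step in the weighted bounds is to control

$$h(X+\sqrt v\,G)-\mu\,h(X+\sqrt w\,G),$$

where $G$ is standard Gaussian and $X$ is an arbitrary power-limited vector. In [1] and [7], this is done with the extremal inequality of [9], followed by an optimization over covariance eigenvalues. The shortest earlier route known to us is that of [8], which uses the entropy power inequality (EPI), as Bergmans did for the broadcast channel [10]. Either route imports a substantial theorem.

Here we prove this step directly. If $\mu=k/j>1$ and $v<w$, we construct $k$ exchangeable noisy copies of $X$. The mean of all of them has noise variance $v$, and the mean of $j$ of them has noise variance $w$. The required inequality then says that the joint entropy per copy does not increase with the number of copies. A sign check takes care of the power constraint. The theorems below are those of [1], and our contribution is the proof.

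Section II states the results and describes related work. Section III contains the proofs, Section IV works through an example, and Section V concludes.

## II. Main Results

### A. General outer bound

For $v,\nu,P>0$ and $w\ge0$, define

$$
p^*(v,w,\nu,P)=
\begin{cases}
P, & w\ge \nu v+(\nu-1)P,\\[2pt]
\dfrac{w-\nu v}{\nu-1}, & \nu v\le w<\nu v+(\nu-1)P,\\[6pt]
0, & \text{otherwise.}
\end{cases}\tag{1}
$$

Given $\rho_1,\rho_2\in[0,1]$ and $\sigma_1,\sigma_2>0$, put

$$v_1=\sigma_1^2,\qquad v_2=\sigma_2^2,\qquad w_1=\frac{1-\rho_2^2}{b},\qquad w_2=\frac{1-\rho_1^2}{a},$$

and

$$
V_1=1+P_1+aP_2-\frac{(P_1+\rho_1\sigma_1)^2}{P_1+\sigma_1^2},\qquad
\Gamma_1(p_1,p_2)=\frac12\log\frac{(1+p_1/\sigma_1^2)\,V_1}{ap_2+1-\rho_1^2},
$$

$$
V_2=1+P_2+bP_1-\frac{(P_2+\rho_2\sigma_2)^2}{P_2+\sigma_2^2},\qquad
\Gamma_2(p_1,p_2)=\frac12\log\frac{(1+p_2/\sigma_2^2)\,V_2}{bp_1+1-\rho_2^2}.
$$

The Cauchy–Schwarz inequality gives $V_1\ge aP_2$ and $V_2\ge bP_1$. A zero denominator in $\Gamma_i$ is read as $\Gamma_i=+\infty$.

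**Theorem 1** ([1, Theorem 1]). *Let $0<a,b<1$, and let $(R_1,R_2)$ be achievable for IC$(a,b,P_1,P_2)$.*

*(i) Let $\mu>0$. Choose any $\rho_i,\sigma_i$ such that $v_2\le w_2$ if $\mu\ge1$, and $v_1\le w_1$ if $\mu<1$. Set $P_1^*=p^*(v_1,w_1,\mu,P_1)$ and $P_2^*=p^*(v_2,w_2,1/\mu,P_2)$. Then*

$$R_1+\mu R_2\le\Gamma_1(P_1^*,P_2^*)+\mu\,\Gamma_2(P_1^*,P_2^*).\tag{2}$$

*(ii) For $\frac{1+bP_1}{b+bP_1}\le\eta_1\le\frac1b$ and $q_1=\frac{b\eta_1-1}{b-b\eta_1}$,*

$$R_1+\eta_1R_2\le\frac12\log(1+q_1)+\frac{\eta_1}2\log\frac{1+bP_1+P_2}{1+bq_1}.\tag{3}$$

*(iii) For $a\le\eta_2\le\frac{a+aP_2}{1+aP_2}$ and $q_2=\frac{a-\eta_2}{a\eta_2-a}$,*

$$R_1+\eta_2R_2\le\frac12\log\frac{1+P_1+aP_2}{1+aq_2}+\frac{\eta_2}2\log(1+q_2).\tag{4}$$

*Remark 1.* Only the notation differs from [1]. The restriction in (i) describes the set $\Sigma$ of that paper, and (1) combines its four formulas for $P_1^*$ and $P_2^*$. Minimizing (2) over the parameters gives its first constraint. The bounds (3) and (4) are its other two constraints, which it shows to be equivalent to [5, Theorem 2].

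### B. Sum-rate capacity for noisy interference

**Theorem 2** ([1, Theorem 2]). *If $a,b\ge0$ and*

$$\sqrt b\,(1+aP_2)+\sqrt a\,(1+bP_1)\le1,\tag{5}$$

*then IC$(a,b,P_1,P_2)$ has sum-rate capacity*

$$\frac12\log\Big(1+\frac{P_1}{1+aP_2}\Big)+\frac12\log\Big(1+\frac{P_2}{1+bP_1}\Big).\tag{6}$$

### C. Capacity region corner point

**Theorem 3** ([1, Theorem 3]). *If $a>1$, $0<b<1$ and $(1-ab)P_1\le a-1$, then the rate pair*

$$\Big(\frac12\log(1+P_1),\ \frac12\log\Big(1+\frac{P_2}{1+bP_1}\Big)\Big)\tag{7}$$

*is achievable and attains the sum-rate capacity. The same holds with the users exchanged.*

Since $R_1$ can never exceed $\frac12\log(1+P_1)$, the pair (7) is a corner point of the capacity region.

### D. State of the art

Table I compares the tools used in three proofs.

**Table I. Ingredients of the converse.**

| Step | Shang–Kramer–Chen [1] | Annapureddy–Veeravalli [8] | This paper |
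|---|---|---|---|
| Comparing two noise levels | Extremal inequality and eigenvalue optimization | EPI | Chain rule for exchangeable copies and a sign check |
| Output entropy given the genie | Single-letterization and Jensen's inequality | Time sharing and a conditional maximum-entropy lemma | One linear estimate on the whole block |
| Tightness under (5) | Two quadratics and a feasibility analysis | Worst-case noise and Markov chain lemmas | Two angles and exact cancellation |

Several ingredients have antecedents. The genie is that of [1], [7], [8], and bounding a conditional entropy by a linear estimate is standard.

The inequality in Lemma 1 is also known. It is Lieb's linear form [11] of the EPI with one Gaussian summand. The usual proofs of the EPI go through Fisher information [12], estimation error [13], or transport maps [14]. Other approaches to the matrix extremal inequality, including one that aims to avoid the EPI, appear in [15], [16].

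The monotonicity that we use to prove Lemma 1 is due to Han [17]. Kamath and Nair [18] gave an elementary entropy proof that the strong data processing constant from a sum of $k$ i.i.d. variables to a partial sum of $j$ of them is $j/k$. Lemma 1 is essentially the Gaussian instance of that principle.

Recently, Tan and Jafar [19] enlarged the region (5). They show that (6) is the sum-rate capacity whenever the *squares* of the two terms in (5) sum to at most one, and somewhat beyond. They also spread an observation over several Gaussian-padded copies, and they use a concavity property of which Lemma 1 is a chord form. Their converse passes through a chain of $m$ rotations with $m\to\infty$, and their main theorems concern the sum rate. We do not recover their larger region.

## III. Proofs of the Main Results

Throughout, $G$ and $G'$ are independent standard Gaussian vectors in $\mathbb R^n$, independent of the inputs. Write $\operatorname{var}T=\frac1n\mathbb E\|T-\mathbb ET\|^2$. This quantity adds over independent summands, and $\operatorname{var}X_i\le P_i$.

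The converses use only textbook facts [20]: the chain rule, that conditioning reduces entropy (and hence data processing), the behavior of entropy under invertible linear maps, and

$$h(T)\le\frac n2\log(2\pi e\operatorname{var}T).\tag{8}$$

Let $I_i=\frac1nI(X_i;Y_i)$. Fano's inequality gives $R_i\le I_i+o(1)$, so it suffices to prove each bound with $I_i$ in place of $R_i$.

Fix a random vector $X$ with $\operatorname{var}X\le P$. For $v>0$ and $p>-v$, define

$$g(p,v)=\frac1n\,h(X+\sqrt v\,G)-\frac12\log\big(2\pi e\,(p+v)\big).$$

For $p\ge0$, this compares $X$ with a white Gaussian input of power $p$. It is finite, and

$$g(P,v)\le0,\qquad g(0,v)=\frac1nI(X;X+\sqrt v\,G)\ge0,\tag{9}$$

where the first inequality is (8). We write $g_i$ for $g$ when $X=X_i$.

**Lemma 1.** *If $0<v\le w$ and $p>-v$, then*

$$(p+v)\,g(p,v)\le(p+w)\,g(p,w).$$

*Proof.* Assume $v<w$. Both sides are continuous in $p$, and $(p+w)/(p+v)$ is rational for a dense set of $p$. We may therefore assume that

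$$k(p+v)=j(p+w)=:c$$

for some integers $k>j\ge1$.

Let $S=X+\sqrt v\,G$, and let $W_1,\dots,W_k$ be i.i.d. $\mathcal N(0,cI)$ and independent of $S$. Write $\bar W_m$ for the mean of $W_1,\dots,W_m$, and set

$$T_l=S+W_l-\bar W_k,\qquad l=1,\dots,k.$$

Fix $m\le k$. Consider the invertible linear map that sends $m$ vectors to their mean and their $m-1$ differences from the first vector. Apply it to $(T_1,\dots,T_m)$ and to $(W_1,\dots,W_m)$. Both tuples have the same differences $W_l-W_1$. These are Gaussian and uncorrelated with $\bar W_m$ and $\bar W_k$, so they are independent of $(S,\bar W_m,\bar W_k)$. The Jacobian and the entropy of the differences therefore cancel in

$$
\begin{aligned}
h(T_1,\dots,T_m)-h(W_1,\dots,W_m)
&=h(S+\bar W_m-\bar W_k)-h(\bar W_m)\\
&=n\,g\Big(p,\frac cm-p\Big).
\end{aligned}\tag{10}
$$

The second equality holds because $\bar W_m$ has variance $c/m$, while the noise added to $X$ has variance $v+c/m-c/k=c/m-p$.

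The $T_l$ are exchangeable, so for $1\le m<k$,

$$h(T_{m+1}\mid T_1,\dots,T_m)\le h(T_{m+1}\mid T_2,\dots,T_m)=h(T_m\mid T_1,\dots,T_{m-1}).$$

By the chain rule, $\frac1mh(T_1,\dots,T_m)$ is nonincreasing in $m$, whereas $\frac1mh(W_1,\dots,W_m)$ is constant. Taking $m=k$ and $m=j$ in (10) gives $g(p,v)/k\le g(p,w)/j$. Multiply by $c$. ∎

**Lemma 2.** *Let $v,w,\nu>0$, and suppose that $v\le w$ or $\nu\ge1$. Then $p=p^*(v,w,\nu,P)$ satisfies*

$$g(p,v)\le\nu\,g(p,w).$$

*Proof.* If $v\le w$, Lemma 1 gives

$$g(p,v)-\nu\,g(p,w)\le\Big(\frac{p+w}{p+v}-\nu\Big)\,g(p,w).$$

The right side is at most zero in each case of (1):

- In the first case, the bracket is nonnegative and $g(P,w)\le0$ by (9).
- In the second case, the bracket is zero.
- In the third case, the bracket equals $w/v-\nu<0$ and $g(0,w)\ge0$ by (9).

If $v>w$, then $\nu\ge1$, and (1) gives $p=0$. Data processing and (9) yield $g(0,v)\le g(0,w)\le\nu\,g(0,w)$. ∎

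*Remark 2.* Choose $p$ so that $g(p,v)=0$. Lemma 1 then gives $g(p,w)\ge0$, which is the EPI for adding Gaussian noise of variance $w-v$ to $X+\sqrt v\,G$. Thus the exchangeability argument proves exactly the case of the EPI that the outer bound needs.

The last lemma treats one receiver at a time.

**Lemma 3.** *Let $a,b>0$, $\rho_1,\rho_2\in[0,1)$, $\sigma_1,\sigma_2>0$ and $p_1,p_2\ge0$. Then*

$$
\begin{aligned}
I_1&\le\Gamma_1(p_1,p_2)+g_1(p_1,v_1)-g_2(p_2,w_2),\\
I_2&\le\Gamma_2(p_1,p_2)+g_2(p_2,v_2)-g_1(p_1,w_1).
\end{aligned}
$$

*Proof.* Only the marginal law of $Z_1$ affects $I_1$, so we may take $Z_1=\rho_1G+\sqrt{1-\rho_1^2}\,G'$. Put

$$A=X_1+\sigma_1G,\qquad B=\sqrt a\,X_2+\sqrt{1-\rho_1^2}\,G'.$$

Then $Y_1=X_1+\rho_1G+B$, and $X_1$, $G$, $B$ are independent. For any real $\lambda$,

$$
\begin{aligned}
nI_1&\le I(X_1;A,Y_1)\\
&=h(A)+h(Y_1\mid A)-h(\sigma_1G)-h(B)\\
&\le h(A)+h(Y_1-\lambda A)-h(\sigma_1G)-h(B).
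\end{aligned}\tag{11}
$$

Moreover,

$$\operatorname{var}(Y_1-\lambda A)\le(1-\lambda)^2P_1+aP_2+(\rho_1-\lambda\sigma_1)^2+1-\rho_1^2 .$$

At $\lambda=(P_1+\rho_1\sigma_1)/(P_1+\sigma_1^2)$, the right side equals $V_1$. Hence $h(Y_1-\lambda A)\le\frac n2\log(2\pi eV_1)$ by (8). The other three terms of (11) are

$$
\begin{aligned}
\tfrac1nh(A)&=g_1(p_1,v_1)+\tfrac12\log\big(2\pi e\,(p_1+\sigma_1^2)\big),\\
\tfrac1nh(\sigma_1G)&=\tfrac12\log(2\pi e\,\sigma_1^2),\\
\tfrac1nh(B)&=g_2(p_2,w_2)+\tfrac12\log\big(2\pi e\,(ap_2+1-\rho_1^2)\big).
\end{aligned}
$$

Substitution proves the first inequality, and the second follows by symmetry. ∎

### A. Proof of Theorem 1

If $\rho_2=1$, then $w_1=0$, so $\mu\ge1$, $P_1^*=0$ and $\Gamma_2=+\infty$. Similarly, $\rho_1=1$ forces $\mu<1$, $P_2^*=0$ and $\Gamma_1=+\infty$. We may therefore assume $\rho_1,\rho_2<1$.

Lemma 3 with $p_i=P_i^*$ gives

$$
\begin{aligned}
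I_1+\mu I_2\le{}&\Gamma_1(P_1^*,P_2^*)+\mu\,\Gamma_2(P_1^*,P_2^*)\\
&+\big[g_1(P_1^*,v_1)-\mu\,g_1(P_1^*,w_1)\big]\\
&+\mu\big[g_2(P_2^*,v_2)-\mu^{-1}g_2(P_2^*,w_2)\big].
\end{aligned}
$$

By the restriction in (i), Lemma 2 applies to the first bracket with $\nu=\mu$ and to the second with $\nu=1/\mu$. Both brackets are at most zero, which proves (2).

For the other two bounds, allow any $a\ge0$, $0<b\le1$ and $\eta>0$, and put $q=p^*(1,1/b,\eta,P_1)$. The independence of the inputs and (8) give

$$
\begin{aligned}
I_1&\le\tfrac1nI(X_1;Y_1\mid X_2)=\tfrac12\log(1+q)+g_1(q,1),\\
I_2&=\tfrac1n\big[h(Y_2)-h(\sqrt b\,X_1+Z_2)\big]\le\tfrac12\log\frac{1+bP_1+P_2}{1+bq}-g_1(q,1/b).
\end{aligned}
$$

Lemma 2 gives $g_1(q,1)\le\eta\,g_1(q,1/b)$. Therefore

$$I_1+\eta I_2\le\frac12\log(1+q)+\frac\eta2\log\frac{1+bP_1+P_2}{1+bq}.\tag{12}$$

The range of $\eta_1$ in (ii) is equivalent to $\eta_1\le1/b\le\eta_1+(\eta_1-1)P_1$. For $\eta=\eta_1$, formula (1) thus gives $q=(1/b-\eta_1)/(\eta_1-1)=q_1$, and (12) becomes (3).

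Finally, exchange the users in (3), take the weight $1/\eta_2$, and multiply by $\eta_2$. This gives (4) on the stated range. ∎

We also record (12) at $\eta=1$, where $q=P_1$. For all $a\ge0$ and $0<b\le1$,

$$I_1+I_2\le\frac12\log(1+P_1)+\frac12\log\Big(1+\frac{P_2}{1+bP_1}\Big).\tag{13}$$

### B. Proof of Theorem 2

Independent Gaussian codebooks achieve (6) when each receiver treats the interference as noise.

For the converse, first let $a,b>0$. This case needs only Lemma 3. Put $x=\sqrt b\,(1+aP_2)$ and $y=\sqrt a\,(1+bP_1)$. Condition (5) allows us to define angles by

$$\alpha+\beta=\arcsin(x+y),\qquad\alpha-\beta=\arcsin(x-y).$$

Since $|x-y|<x+y\le1$, both angles lie in $(0,\pi/2)$. The addition formulas give $\sin\alpha\cos\beta=x$ and $\cos\alpha\sin\beta=y$. Choose

$$\rho_1=\sin\alpha,\qquad\rho_2=\sin\beta,\qquad\sigma_1=\frac{\cos\beta}{\sqrt b},\qquad\sigma_2=\frac{\cos\alpha}{\sqrt a}.$$

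These are the parameters of [1] in trigonometric form. They satisfy $v_1=w_1$ and $v_2=w_2$. When the two inequalities of Lemma 3 are added, all the $g$ terms cancel, leaving

$$I_1+I_2\le\Gamma_1(P_1,P_2)+\Gamma_2(P_1,P_2).$$

Write $N=1+aP_2$. Then $\rho_1\sigma_1=N$, so $V_1=(P_1+N)(\sigma_1^2-N)/(P_1+\sigma_1^2)$ and

$$\Big(1+\frac{P_1}{\sigma_1^2}\Big)V_1=(P_1+N)\Big(1-\frac N{\sigma_1^2}\Big)=\Big(1+\frac{P_1}N\Big)(N-\rho_1^2).$$

The denominator in $\Gamma_1(P_1,P_2)$ is $N-\rho_1^2$. Hence $\Gamma_1(P_1,P_2)$ is the first term of (6). By symmetry, $\Gamma_2(P_1,P_2)$ is the second.

If $a=0<b$, then (5) says $b\le1$, and (13) is the required converse. The case $b=0<a$ is symmetric. If $a=b=0$, the channel is a pair of separate Gaussian channels. ∎

### C. Proof of Theorem 3

The converse is (13). For achievability, use independent Gaussian codebooks at rates approaching (7). Receiver 2 treats $X_1$ as noise. The hypothesis $(1-ab)P_1\le a-1$ is equivalent to

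$$\frac{aP_2}{1+P_1}\ge\frac{P_2}{1+bP_1}.$$

Receiver 1 can therefore also decode $X_2$ while treating $X_1$ as noise. It then subtracts $\sqrt a\,X_2$ and decodes its own message without interference. ∎

## IV. Numerical Examples

Consider IC$(0.09,0.04,10,20)$, which is also an example in [1]. Rates are in bits.

For (3) with $\eta_1=4$, we have $v=1$, $w=25$ and $q_1=7$. The proof of Lemma 1 uses $k=4$, $j=1$ and $c=32$. The four copies of $X_1$ each have noise variance $25$, and their noises have pairwise covariance $-7$. Their mean consequently has noise variance $1$. The whole extremal step is the subadditivity inequality

$$h(T_1,T_2,T_3,T_4)\le4\,h(T_1),$$

and it yields

$$R_1+4R_2\le\tfrac12\log_28+2\log_2\frac{21.4}{1.28}\approx9.627 .$$

For the sum rate, $x=0.56$ and $y=0.42$, so (5) holds. The angles are $\alpha\approx0.755$ and $\beta\approx0.615$, and the sum-rate capacity is $\frac12\log_2(3424/49)\approx3.063$.

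## V. Conclusions and Extensions

The outer bound of [1] follows from one genie inequality at each receiver and the chain rule for exchangeable noisy copies of a codeword. The power $p^*$ enters through a sign check, so the extremal inequality and the EPI are not needed as outside results.

The proof of (2) never uses $a<1$ or $b<1$, so that bound holds for all positive cross gains. Our comparison of two noise levels does use the fact that both noise covariances are multiples of the identity. It does not prove the general matrix inequality of [9], and an extension to multiple-antenna channels would need a further argument.
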